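\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\CE}{\mathcal E}
\newcommand{\CA}{\mathcal A}
\newcommand{\CD}{\mathcal D}
\newcommand{\CR}{\mathcal R}
\newcommand{\CZ}{\mathcal Z}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\p}{\partial}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[Waves scattered by rotating absorbers]{Asymptotic completeness and sharp amplification bounds for waves scattered by rotating absorbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
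We study Zel'dovich's model for the amplification of scalar waves by a rotating absorber. For an axisymmetric body of arbitrary shape and absorption, rotating below the wave speed, we prove uniform boundedness and asymptotic completeness without fixing the angular momentum of the field. The scattering operator multiplies the energy by at most $3$, or by at most $7+4\sqrt3$ if refraction and impedance boundaries are allowed. Both constants are optimal, and so is the restriction on the speed.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Introduction}
{\em Rotational superradiance} is the amplification of a wave by a rotating absorber. It was predicted by Zel'dovich \cite{Z1,Z2}. Seen from a body with angular velocity $\Omega$, the mode $e^{-i\omega t+im\varphi}$ has frequency $\omega-m\Omega$, so damping turns into gain when $0<\omega<m\Omega$. The effect has been observed for sound and for electromagnetic fields, see \cite{C20,C25}. Neither of the two natural energies controls the evolution. The laboratory energy is positive but can increase. The corotating energy decreases, but it is not positive, because the corotating frame is superluminal outside the {\em light cylinder}.

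One would like to know whether the energy stays bounded, and how large the gain can be. The existence of a fundamental bound on superradiant amplification is one of the open issues raised in the review of Brito, Cardoso and Pani \cite{BCP}. For rotating bodies the available results rest on separation of variables for homogeneous cylinders and spheres, see Bekenstein-Schiffer \cite{BS}, Maghrebi-Jaffe-Kardar \cite{MJK}, Cardoso-Brito-Rosa \cite{CBR} and Ribeiro-Zilh\~ao-Cardoso \cite{RZC}. They also show that some restriction is needed. A sufficiently distant mirror produces growing modes \cite{CDLY,RZC}. A surface with a suitable complex impedance produces arbitrarily large gain, and growing modes, even at subsonic speed \cite{CCRW}.

The mathematical theory of superradiance has mostly concerned black holes and step-like potentials. We mention the one dimensional scattering theory of Bachelot \cite{Ba}, the results of Georgescu, G\'erard and H\"afner \cite{GGH} on slowly rotating De Sitter Kerr black holes at fixed angular momentum, and those of Dafermos, Rodnianski and Shlapentokh-Rothman \cite{DRS1,DRS2} on subextremal Kerr black holes. Absorbers at rest belong to the dissipative theory of Lax and Phillips \cite{LP}. We know of no boundedness or completeness theorem for Zel'dovich's equation, and of no bound on its gain valid for all shapes and absorptions.

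In this paper we answer both questions for scalar waves and axisymmetric bodies. The body may trap rays, its coefficients need only be bounded, and its parts may rotate at different rates. Let us comment on the method:
\begin{itemize}
\item[--] we compare the evolution, through a cutoff, with a selfadjoint asymptotic dynamics, transfer the Kato smoothness of the latter to the full resolvent, and use it to integrate the derivative of the energy. This scheme is taken from \cite[Sects. 4--6]{GGH}. There the transfer uses Fredholm theory at fixed $m$, and real resonances have to be excluded separately.
\item[--] here the transfer is needed only at superradiant frequencies, and uses a {\em coercive} problem on a cylinder containing the body. This excludes real resonances at these frequencies and is uniform in $m$. It is related to the observation, central in \cite{DRS1}, that superradiant frequencies are not trapped.
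\item[--] the sharp bounds come from using the real and imaginary parts of Green's identity together, as is done for passive scatterers in \cite{GSJC}. The additional ingredient is that, below the turning point, the outgoing Dirichlet-to-Neumann symbol lies in a sector of half-angle $\pi/3$.
\end{itemize}

\subsection{The wave equation of a rotating absorber}
Let $d\ge2$. We write $x=(\rho\cos\varphi,\rho\sin\varphi,y)$ with $y\in\R^{d-2}$, and call {\em axisymmetric} anything invariant under rotations in $\varphi$. Let $O$ be a compact axisymmetric set, possibly empty, such that $X=\R^d\setminus O$ is a connected Lipschitz domain. We consider
\begin{equation}\label{WE}
\p_t^2u-\Delta u+\beta K^2u+\alpha Ku=0\quad\text{in }\R_+\times X,\qquad K:=\p_t+\Omega\,\p_\varphi,
\end{equation}
with one of the boundary conditions
\begin{equation}\label{BC}
u=0\qquad\text{or}\qquad \p_nu+\sigma Ku=0\qquad\text{on }\p X.
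\end{equation}
Here $n$ is the outer normal of $X$. The coefficients $\alpha,\beta,\sigma\ge0$ and $\Omega$ are real, bounded, axisymmetric Borel functions, and $\alpha,\beta$ have compact support. In the Dirichlet case we put $\sigma=0$.

Zel'dovich's equation is the case $O=\emptyset$, $\beta=0$. A medium of refractive index $\mathsf n$ corresponds to $\beta=(\mathsf n^2-1)/(1-\Omega^2\rho^2)$. The second condition in \eqref{BC} describes a surface with real impedance. For $d=2$, \eqref{WE} also governs the axial vector potential in a rotating nonmagnetic conducting cylinder.

The {\em body} is the set $O\cup\supp\alpha\cup\supp\beta$. Let $R_0>0$ be the maximum of $\rho$ on the body. Let $[\Omega_-,\Omega_+]$ be the smallest closed interval containing $0$ and the values of $\Omega$ on the body. Our only hypothesis is
\begin{equation}\tag{H}\label{H}
\operatorname*{ess\,sup}_{\rho\le R_0}\ \rho^2\big(c^2+\beta(c-\Omega)^2\big)<1\qquad\text{for }c=\Omega_\pm .
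\end{equation}
By convexity the inequality then holds for all $c\in[\Omega_-,\Omega_+]$. It implies
\[
v_0:=R_0\max(|\Omega_-|,\Omega_+)<1.
\]
For rigid rotation, \eqref{H} means that $|\Omega|R_0<1$ and $\operatorname{ess\,sup}\beta\Omega^2\rho^2<1$: the body moves below the speed of light and below the Cherenkov speed $1/\mathsf n$.

Under \eqref{H} the {\em energy}
\begin{equation}\label{energy}
E=\int_X\Big(|\p_tu|^2+|\nabla u|^2+\beta\big(|\p_tu|^2-\Omega^2|\p_\varphi u|^2\big)\Big)dx
\end{equation}
is equivalent to $\int_X(|\p_tu|^2+|\nabla u|^2)dx$. Let $\CE^m$ be the Hilbert space of data $(u,\p_tu)$ with finite energy and angular dependence $e^{im\varphi}$, normed by $E^{1/2}$. For $m=0$ one has $K=\p_t$, the energy is non-increasing and there is no superradiance. We discard this mode and set $\CE=\bigoplus_{m\ne0}\CE^m$. We denote by $U(t)$ the evolution, and by $\CE_0^m$, $\CE_0$, $U_0(t)$ the corresponding objects for the free wave equation on $\R^d$.

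\subsection{Results}
\begin{theorem}\label{T1}
Assume \eqref{H}. Then $U(t)$ is a $C_0$-semigroup on $\CE$ and $\sup_{t\ge0}\|U(t)\|<\infty$.
\end{theorem}

Let $\chi\in C_0^\infty(\R^d)$ be real, axisymmetric and equal to $1$ near the body, and let $j=1-\chi$.

\begin{theorem}\label{T2}
Assume \eqref{H}. Then the strong limits
\[
W_-=\lim_{t\to\infty}U(t)jU_0(-t):\CE_0\to\CE,\qquad W_+=\lim_{t\to\infty}U_0(-t)jU(t):\CE\to\CE_0
\]
exist and do not depend on $\chi$. For every $F\in\CE$ we have $U(t)F-jU_0(t)W_+F\to0$ in $\CE$ as $t\to\infty$.
\end{theorem}

The {\em scattering operator} is $S=W_+W_-$, and $\|S\|^2$ is the largest ratio of outgoing to incoming energy. Let $S^m$ be its restriction to $\CE_0^m$. With $H_\nu=J_\nu+iY_\nu$ the Hankel function of the first kind, we set
\[
\Lambda_\nu(s)=-\frac{sH_\nu'(s)}{H_\nu(s)},\qquad \vartheta_\nu(s)=-\arg\Lambda_\nu(s),\qquad \delta_\nu(s)=\arg\big(iH_\nu(s)\big),\qquad \Gamma(\theta)=\frac{1+\sin\theta}{1-\sin\theta}.
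\]
The angles are used for $0<s\le\nu$, and are extended by $0$ at $s=0$.

\begin{theorem}\label{T3}
Assume \eqref{H} and let $m\ge1$.
\begin{enumerate}
\item[i)] One has $\|S^{\pm m}\|^2\le\Gamma(\vartheta_m(mv_0))$. In particular $\|S\|^2\le7+4\sqrt3$.
\item[ii)] If $\beta=0$, and $O$ is empty or carries the Dirichlet condition, then $\|S^{\pm m}\|^2\le\Gamma(\delta_m(mv_0))$. In particular $\|S\|^2\le3$.
\end{enumerate}
\end{theorem}

Thus a subluminal Zel'dovich absorber can at most triple the energy of a wave, whatever its shape and its absorption.

\begin{theorem}\label{T4}
\begin{enumerate}
\item[i)] In every dimension the constants $7+4\sqrt3$ and $3$ are optimal, already for rigidly rotating balls. For $d=2$ the two bounds on $\|S^m\|^2$ are optimal for each $m\ge1$ and each $v_0\in(0,1)$.
\item[ii)] Let $\Omega>0$ and $\beta_0\ge0$ be constants with $\max(1,\beta_0)\Omega^2>1$. Let $O=\emptyset$, and let $\beta$ equal $\beta_0$ in the unit ball and $0$ outside. Then there is a bounded radial $\alpha\ge0$, supported in the closed unit ball, for which \eqref{WE} has an exponentially growing solution of finite energy.
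\end{enumerate}
\end{theorem}

\begin{remark}
The obstacle may be a mirror with an arbitrarily small opening. Theorem \ref{T1} therefore excludes Zel'dovich's runaway instability for every open axisymmetric cavity inside the light cylinder. This agrees with the critical radius found in \cite{CDLY,RZC} for circular cavities. The constant in Theorem \ref{T1} depends on the body. Dispersive media and general polarizations of the Maxwell field are not treated here.
\end{remark}

\subsection{Plan of the paper}
\begin{itemize}
\item[--] in Sect. \ref{S2} we construct the dynamics and introduce its quadratic pencil.
\item[--] the sector estimates for Hankel functions are proved in Sect. \ref{S3}.
\item[--] in Sect. \ref{S4} we estimate the resolvent at superradiant frequencies, uniformly in $m$.
\item[--] Theorem \ref{T1} is proved in Sect. \ref{S5} and Theorem \ref{T2} in Sect. \ref{S6}.
\item[--] in Sect. \ref{S7} we prove the amplification bounds.
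\item[--] Sect. \ref{S8} deals with rotating balls and contains the proof of Theorem \ref{T4}.
\end{itemize}
Hypothesis \eqref{H} is in force in Sects. \ref{S2} and \ref{S4}--\ref{S7}.

\section{Background on the evolution problem}\label{S2}

\subsection{Notations}
Complex conjugation preserves \eqref{WE} and exchanges $m$ and $-m$. We therefore take $m\ge1$, work with functions of angular dependence $e^{im\varphi}$, and set $\ell=m\Omega(x)$, so that $K=\p_t+i\ell$.
\begin{itemize}
\item[--] forms are linear in the first argument, and $q[u]=q(u,u)$. We denote by $(\cdot,\cdot)$ the $L^2$ product and by $\|\cdot\|_Y$ the $L^2$ norm on the part of $Y$ where the function is defined. We put
\[
\fa(u,v)=\int_X\alpha u\bar v\,dx+\int_{\p X}\sigma u\bar v\,dS,\qquad \fb(u,v)=\int_X\beta u\bar v\,dx.
\]
\item[--] the constants in $\lesssim$ do not depend on $m$, unless $m$ is said to be fixed.
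\item[--] $u^\sharp(\rho,\xi)$ is the Fourier transform in $y$ of $e^{-im\varphi}u$, normalized by $\|u\|^2=\iint|u^\sharp|^2\rho\,d\rho\,d\xi$. For $d=2$ the variables $y,\xi$ are absent.
\end{itemize}
By \eqref{H} there are $R>R_0$ and $\eta,c_0>0$ such that, almost everywhere,
\begin{equation}\label{Hbis}
\rho^2\big(c^2+\beta(c-\Omega)^2\big)\le1-c_0\quad\text{on }D:=\{\rho<R\},\qquad c\in I:=[\Omega_--\eta,\Omega_++\eta].
\end{equation}
We may take $R$ as close to $R_0$ as we wish. We fix $Q=\{\rho<R,\ |y|<L\}$ containing the body, and take $\chi$ supported in $Q$. The inequality $|\nabla u|\ge m|u|/\rho$, and the trace inequality $\|u\|^2_{L^2(\p X)}\lesssim\|u\|_Q\|u\|_{H^1(X\cap Q)}$ (see \cite[Thm. 1.5.1.10]{Gr}), give
\begin{equation}\label{hardy}
m\|u\|_Y\le R\|\nabla u\|_Y\quad(Y=Q,D),\qquad \fa[u]\lesssim m^{-1}\|\nabla u\|_Q^2 .
\end{equation}
In particular $j$ is bounded from $\CE^m$ to $\CE_0^m$ and from $\CE_0^m$ to $\CE^m$, uniformly in $m$.

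\subsection{Existence of the dynamics}
Let $V$ be the space of functions in $H^1(X)$, or $H_0^1(X)$ in the Dirichlet case, with angular dependence $e^{im\varphi}$. Let $\dot V$ be its completion for $\|\nabla u\|$. Then $\CE^m$ consists of pairs $F=(u_0,u_1)$ with $u_0\in\dot V$, $u_1\in L^2$, and
\[
\|F\|^2=\|\nabla u_0\|^2-\fb[\ell u_0]+\|u_1\|^2+\fb[u_1].
\]
By \eqref{Hbis} with $c=0$ we have $\fb[\ell u_0]\le(1-c_0)\|\nabla u_0\|^2$. We say that $F\in D(\CA)$ and $\CA F=(u_1,u_2)$ if $u_1\in V$, $u_2\in L^2$ and
\begin{equation}\label{weak}
(u_2,\phi)+(\nabla u_0,\nabla\phi)+\fb(u_2+2i\ell u_1-\ell^2u_0,\phi)+\fa(u_1+i\ell u_0,\phi)=0,\qquad\phi\in V.
\end{equation}
The associated {\em quadratic pencil} is
\[
p(z)(u,\phi)=(\nabla u,\nabla\phi)-z^2(u,\phi)-\fb\big((z-\ell)^2u,\phi\big)-i\fa\big((z-\ell)u,\phi\big).
\]
We write $p_Y(z)$ when the first two integrals are restricted to a set $Y$ containing the body.

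\begin{lemma}
$\CA$ generates a $C_0$-semigroup $U(t)$ on $\CE^m$. The space $\CD=\{F\in D(\CA):u_0\in L^2\}$ is dense. For $F\in D(\CA)$ and $U(t)F=(u,\p_tu)$ we have
\begin{equation}\label{dE}
\frac{d}{dt}\|U(t)F\|^2=-2\re\fa(Ku,\p_tu)\le\tfrac12\fa[\ell u].
\end{equation}
\end{lemma}
\begin{proof}
Taking $\phi=u_1$ in \eqref{weak} gives
\[
\re\langle\CA F,F\rangle=-\re\fa(u_1+i\ell u_0,u_1)\le\tfrac14\fa[\ell u_0]\lesssim m\|F\|^2 .
\]
For $\lambda>0$ we have $\re p(i\lambda)[u]\ge c_0\|\nabla u\|^2+\lambda^2\|u\|^2$. Substituting $u_0=(u_1+f_0)/\lambda$ and $u_2=\lambda u_1-f_1$ in \eqref{weak}, we can thus solve $(\lambda-\CA)F=(f_0,f_1)$ by the Lax-Milgram lemma. The Lumer-Phillips theorem gives the semigroup. Finally $(\lambda-\CA)^{-1}$ maps the dense set $\{f_0\in L^2\}$ into $\CD$, and $\lambda(\lambda-\CA)^{-1}\to1$ strongly.
\end{proof}

Let $\gamma=\gamma_m$ be the maximum of $0$ and the growth bound of $U(t)$ on $\CE^m$. For $F\in\CD$ and $\im z>\gamma$, the Laplace transform $\hat u(z)=\int_0^\infty e^{izt}u(t)dt$ belongs to $V$. It satisfies $\widehat{\p_tu}=-iz\hat u-u_0$ and
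\begin{equation}\label{laplace}
p(z)(\hat u,\phi)=(u_1-izu_0,\phi)+\fb(u_1-izu_0+2i\ell u_0,\phi)+\fa(u_0,\phi).
\end{equation}

\subsection{The free dynamics}
We use the local smoothing estimate for a free wave $w$ with data $F\in\CE_0$, see \cite[Lemma 2.2]{SS}:
\begin{equation}\label{smooth}
\int_\R\big(\|\p_tw\|_Q^2+\|\nabla w\|_Q^2\big)dt\lesssim\|F\|^2 .
\end{equation}
By duality, $\int U_0(-t)(0,G(t))dt$ converges in $\CE_0^m$ if $G\in L^2(\R\times\R^d)$ is supported in $\R\times Q$. We call $F\in\CE_0^m$ {\em regular} if its Fourier transform belongs to $C_0^\infty(\R^d\setminus\{0\})$. Then $w$ is, locally in $x$, a Schwartz function of $t$ with compact spectrum. Regular data are dense, so $\chi U_0(t)\to0$ strongly as $t\to\pm\infty$, for every axisymmetric $\chi\in C_0^\infty$.

\section{Sector estimates for Hankel functions}\label{S3}
In this section we locate the values of $\Lambda_\nu$, for $\nu>0$. The Wronskian $s(J_\nu Y_\nu'-J_\nu'Y_\nu)=2/\pi$ gives
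\begin{equation}\label{wronsk}
\im\Lambda_\nu(s)=-\frac{2}{\pi|H_\nu(s)|^2},\qquad s>0 .
\end{equation}
We also have $\Lambda_\nu(-\bar s)=\overline{\Lambda_\nu(s)}$ for $\im s\ge0$. If $\nu\to\infty$ with $\nu-s$ bounded, then by \cite[\S10.19(iii)]{DLMF}
\begin{equation}\label{airy}
H_\nu(s)\sim c_1\nu^{-1/3}e^{-i\pi/3},\qquad H_\nu'(s)\sim c_2\nu^{-2/3}e^{i\pi/3},\qquad c_1,c_2>0 .
\end{equation}
In this limit $|\Lambda_\nu|\to\infty$, $\vartheta_\nu\to\pi/3$ and $\delta_\nu\to\pi/6$.

The first lemma is well known, see \cite[Sect. 2.6]{Ne} for real arguments.

\begin{lemma}\label{Lre}
If $\im s\ge0$ and $s\ne0$, then $H_\nu(s)\ne0$ and $\re\Lambda_\nu(s)>0$. If $s\in i\R_+$, then $\Lambda_\nu(s)>0$.
\end{lemma}
\begin{proof}
$H_\nu(s)$ is a constant multiple of the Macdonald function $K_\nu(\zeta_0)$, where $\zeta_0=-is$. We multiply $(\zeta K_\nu')'=(\zeta+\nu^2/\zeta)K_\nu$ by $\overline{K_\nu}$ and integrate along $\zeta=\zeta_0+\tau$, $\tau>0$:
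\[
-\zeta_0K_\nu'(\zeta_0)\overline{K_\nu(\zeta_0)}=\int_0^\infty\Big(\zeta|K_\nu'|^2+(\zeta+\nu^2/\zeta)|K_\nu|^2\Big)d\tau .
\]
Since $\re\zeta>0$, the right hand side has positive real part. It is real if $\zeta_0>0$.
\end{proof}

From the behavior of $H_\nu$ at $0$ and at infinity it follows that $\Lambda_\nu$ is continuous on $\{\im s\ge0\}$, with $\Lambda_\nu(0)=\nu$ and $|\Lambda_\nu(s)|\le C_\nu(1+|s|)$.

\begin{lemma}\label{Ltheta}
The function $\vartheta_\nu$ is increasing on $(0,\nu]$, with values in $(0,\pi/3)$.
\end{lemma}
\begin{proof}
By \eqref{wronsk} and Lemma \ref{Lre} we have $0<\vartheta_\nu<\pi/2$. Bessel's equation reads $s\Lambda_\nu'=\Lambda_\nu^2-(\nu^2-s^2)$. Hence
\[
s\vartheta_\nu'=\big(|\Lambda_\nu|+(\nu^2-s^2)|\Lambda_\nu|^{-1}\big)\sin\vartheta_\nu>0 .
\]
Now fix $s\in(0,\nu]$. The function $f(\zeta)=H_\nu(se^\zeta)$ solves $f''=bf$, where
\[
b=(\nu^2-s^2)+s^2(1-e^{2\zeta}).
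\]
We integrate the derivative of $f'\bar f$ along the segment $\zeta=\tau e^{i\pi/3}$, $0\le\tau\le\pi/\sqrt3$. Its endpoint $\zeta_1$ has imaginary part $\pi/2$. This gives
\begin{equation}\label{contour}
\Lambda_\nu(s)|f(0)|^2=\Lambda_\nu(se^{\zeta_1})|f(\zeta_1)|^2+\int_0^{\pi/\sqrt3}\Big(e^{-i\pi/3}|f'|^2+e^{i\pi/3}b|f|^2\Big)d\tau .
\end{equation}
The first term on the right is positive by Lemma \ref{Lre}. Inside the segment we have
\[
\tan(\arg\sinh\zeta)=\frac{\tan\im\zeta}{\tanh\re\zeta}\ge\frac{\im\zeta}{\re\zeta}=\sqrt3 ,
\]
so $\arg\sinh\zeta\in[\pi/3,\pi/2]$. Therefore $1-e^{2\zeta}=-2e^\zeta\sinh\zeta$ lies in the convex sector $-2\pi/3\le\arg\le0$, and so does $b$. The integral in \eqref{contour} thus lies in the sector $|\arg|\le\pi/3$, and the sum lies in its interior.
\end{proof}

Recall that $J_\nu>0$ on $(0,\nu]$, and set $\mu_\nu(s)=sJ_\nu'(s)/J_\nu(s)$. The bound on $\delta_\nu$ below is classical, cf. \cite[Ch. XV]{Wa}.

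\begin{lemma}\label{Ldelta}
The function $\delta_\nu$ is increasing on $(0,\nu]$, with values in $(0,\pi/6)$, and $\arg(\Lambda_\nu+\mu_\nu)=-\delta_\nu$.
\end{lemma}
\begin{proof}
Since $\im(iH_\nu)=J_\nu>0$, we have $0<\delta_\nu<\pi$. The Wronskian gives
\[
\Lambda_\nu+\mu_\nu=\frac{2}{\pi J_\nu\, iH_\nu},\qquad \p_s\delta_\nu=\frac{2}{\pi s|H_\nu|^2}>0 .
\]
By \cite[\S13.73]{Wa},
\[
J_\nu\p_\nu Y_\nu-Y_\nu\p_\nu J_\nu=-\frac4\pi\int_0^\infty K_0(2s\sinh t)e^{-2\nu t}dt .
\]
As $K_0$ is decreasing and $\int_0^\infty K_0(t)e^{-t}dt=1$, the integral is less than $1/(2\nu)$ when $s=\nu$. Hence $\frac{d}{d\nu}\delta_\nu(\nu)>0$. By \eqref{airy}, $\delta_\nu(\nu)$ increases to $\pi/6$.
\end{proof}

\section{Resolvent estimates at superradiant frequencies}\label{S4}
In this section we treat the strip $\re z\in mI$, which contains all superradiant frequencies.

\subsection{Reduction to the cylinder}
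Let $\im z>0$, and let $\kappa=(z^2-|\xi|^2)^{1/2}$ with $\im\kappa>0$. We extend $\kappa$ by continuity to real $z$. If $v\in V$ solves $(\Delta+z^2)v=0$ in $\{\rho>R\}$, then $v^\sharp$ is a multiple of $H_m(\kappa\rho)$ there. Green's formula gives $p(z)(v,\phi)=q(z)(v,\phi)$, where
\[
q(z)(v,\phi):=p_D(z)(v,\phi)+\int\Lambda_m(\kappa R)\,v^\sharp(R,\xi)\overline{\phi^\sharp(R,\xi)}\,d\xi .
\]
Let $V_D$ be the space of restrictions to $X\cap D$ of elements of $V$, with norm $\|\nabla v\|_D$. By the trace theorem, $q(z)$ is a bounded form on $V_D$ for $\im z\ge0$.

\begin{proposition}\label{Pcoer}
Let $\im z\ge0$ and $\re z\in mI$. Then
\begin{equation}\label{coer}
\re q(z)[v]\ge\re p_D(z)[v]\ge c_0\|\nabla v\|_D^2 .
\end{equation}
The operator $q(z):V_D\to V_D^*$ is invertible, and its inverse is strongly continuous in $z$. If $\im z>0$ and $G\in V_D^*$, then $p(z)v=G$ has a unique solution $v\in V$, and $v|_D=q(z)^{-1}G$.
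\end{proposition}
\begin{proof}
The first inequality follows from Lemma \ref{Lre}. For $z=mc+i\varepsilon$ we have
\[
\re p_D(z)[v]=\int_{X\cap D}\Big(|\nabla v|^2-m^2\big(c^2+\beta(c-\Omega)^2\big)|v|^2+\varepsilon^2(1+\beta)|v|^2\Big)dx+\varepsilon\fa[v].
\]
The second inequality follows from \eqref{Hbis} and $|\nabla v|\ge m|v|/\rho$. Hence $\|q(z)^{-1}\|\le c_0^{-1}$. By dominated convergence $q(z)$ is strongly continuous, and then so is its inverse. For the last statement we extend $q(z)^{-1}G$ to $\{\rho>R\}$ by solving the exterior Dirichlet problem.
\end{proof}

\subsection{Comparison with the free dynamics}
Let $F\in\CD$, and let $w$ be the free wave with data $jF$.

\begin{lemma}\label{Lglue}
For $\im z>\gamma$, the function $v=\hat u-j\hat w$ solves $p(z)v=G_z$, where
\begin{equation}\label{Gz}
|G_z(\phi)|\lesssim m^{-1}\Big((1+|z|/m)\|F\|+\|\nabla\hat w(z)\|_Q\Big)\|\nabla\phi\|_Q .
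\end{equation}
Moreover $\int_\R\|\nabla\hat w(\omega+i\varepsilon)\|_Q^2\,d\omega\lesssim\|F\|^2$, uniformly in $\varepsilon>0$.
\end{lemma}
\begin{proof}
Since $j$ vanishes near the body, $p(z)j\hat w=j^2(u_1-izu_0)+[\Delta,\chi]\hat w$. By \eqref{laplace},
\[
G_z(\phi)=\big((1-j^2)(u_1-izu_0)-[\Delta,\chi]\hat w,\phi\big)+\fb(u_1-izu_0+2i\ell u_0,\phi)+\fa(u_0,\phi).
\]
All terms are supported in $Q$, and \eqref{Gz} follows from \eqref{hardy}. The last statement follows from \eqref{smooth} and Plancherel's formula.
\end{proof}

Let $N=2\max(|\Omega_-|,\Omega_+)+\eta$ and $\CZ=\{z:\re z\in mI,\ 0<\im z\le Nm\}$.

\begin{corollary}\label{Csr}
If $\gamma<\varepsilon\le Nm$, then $\displaystyle m^2\int_{mI}\fa[\hat u(\omega+i\varepsilon)]\,d\omega\lesssim\|F\|^2$.
\end{corollary}
\begin{proof}
We have $\hat u=v$ near the body, and $|z|\lesssim m$ on $\CZ$. By \eqref{hardy}, \eqref{coer} and \eqref{Gz},
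\[
\fa[\hat u]\lesssim m^{-1}\|\nabla v\|_D^2\lesssim m^{-3}\big(\|F\|^2+\|\nabla\hat w\|_Q^2\big).
\]
We integrate over $mI$, whose length is $O(m)$.
\end{proof}

\section{Boundedness of the evolution}\label{S5}
Outside $\CZ$ the body absorbs energy, so no resolvent estimate is needed there. This is why trapping causes no loss of derivatives.

\begin{proposition}\label{Pabel}
For $F\in\CD$ and $\varepsilon>\gamma$ we have, uniformly in $m$ and $\varepsilon$,
\[
\int_0^\infty e^{-2\varepsilon t}\Big(\varepsilon\|U(t)F\|^2+\fa[\p_tu]+m^2\fa[u]\Big)dt\lesssim\|F\|^2 .
\]
\end{proposition}
\begin{proof}
Let $z=\omega+i\varepsilon$ and $Y=\widehat{\p_tu}=-iz\hat u-u_0$. By \eqref{dE} and Plancherel's formula,
\begin{equation}\label{planch}
2\varepsilon\int_0^\infty e^{-2\varepsilon t}\|U(t)F\|^2dt+\frac1\pi\int_\R\re\fa(\widehat{Ku},Y)\,d\omega=\|F\|^2 .
\end{equation}

Suppose first that $z\notin\CZ$. Then $|z|\ge\max(|\omega|,\eta m)$. Moreover there is $\theta>0$, independent of $m$, such that $\re(\ell/z)\le1-\theta$ on the body. Indeed, $\re(\ell/z)$ is at most $\Omega_+/(\Omega_++\eta)$ to the right of the strip, at most $|\Omega_-|/(|\Omega_-|+\eta)$ to its left, and at most $1/2$ if $\varepsilon>Nm$. We now write
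\[
\hat u=\frac iz(Y+u_0),\qquad \widehat{Ku}=Y+i\ell\hat u=\Big(1-\frac\ell z\Big)Y-\frac\ell zu_0 .
\]
By the Cauchy-Schwarz inequality there are $c,C>0$ such that
\begin{equation}\label{pointwise}
\re\fa(\widehat{Ku},Y)\ge c\big(\fa[Y]+m^2\fa[\hat u]\big)-Ce(z),
\end{equation}
with $e(z)=m^2|z|^{-2}\fa[u_0]$.

If $z\in\CZ$, then $\fa[Y]+\fa[\widehat{Ku}]\lesssim m^2\fa[\hat u]+\fa[u_0]$. Thus \eqref{pointwise} holds with $e(z)=m^2\fa[\hat u]+\fa[u_0]$.

By Corollary \ref{Csr} and \eqref{hardy},
\[
\int_\R e(\omega+i\varepsilon)\,d\omega\lesssim\|F\|^2+m\,\fa[u_0]\lesssim\|F\|^2 .
\]
We insert \eqref{pointwise} in \eqref{planch} and use Plancherel's formula again.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
By \eqref{dE} and Proposition \ref{Pabel}, for $F\in\CD$ and $\varepsilon>\gamma$,
\[
\|U(t)F\|^2\le\|F\|^2+Cm^2\int_0^t\fa[u]\,dt'\lesssim e^{2\varepsilon t}\|F\|^2 .
\]
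Letting $\varepsilon\downarrow\gamma$, we see that $T(t)=e^{-\gamma t}U(t)$ is bounded on $\CE^m$, uniformly in $t$ and $m$.

Suppose that $\gamma>0$. By monotone convergence, Proposition \ref{Pabel} gives $\int_0^\infty\|T(t)F\|^2dt\lesssim\gamma^{-1}\|F\|^2$. Hence
\[
t\|T(t)F\|^2\lesssim\int_0^t\|T(t')F\|^2dt'\lesssim\gamma^{-1}\|F\|^2 .
\]
So $\|T(t)\|<1$ for large $t$, which contradicts the definition of $\gamma$. Therefore $\gamma=0$ for every $m$, and we take the orthogonal sum over $m$.
\end{proof}

\section{Asymptotic completeness}\label{S6}
By Theorem \ref{T1} it suffices to prove Theorem \ref{T2} on a dense subset of each sector. From now on $m$ is fixed.

\subsection{Boundary values of the resolvent}
We consider functionals $G$ on $V$ such that $|G(\phi)|\le C\|\nabla\phi\|_Q$, normed by the best $C$.

\begin{proposition}\label{Plap}
For $\im z>0$ the equation $p(z)v=G$ has a unique solution $v\in V$. The operators $\CR(z):G\mapsto v|_Q\in H^1(X\cap Q)$ extend to a locally bounded, strongly continuous family on $\{\im z\ge0\}$.
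\end{proposition}
\begin{proof}
For $\re z\in mI$ this is Proposition \ref{Pcoer}. Let $\re z$ lie outside the interior of $mI$, so that $z\neq0$. Let $B\supset\overline Q$ be a ball of radius $R_1$ centered at $0$. We reduce the equation to $X\cap B$ by adding to $p_B(z)$ the outgoing Dirichlet-to-Neumann form of $\p B$. On spherical harmonics of degree $l$, this form is a positive multiple of $\Lambda_\nu(zR_1)+\frac{d-2}2$, where $\nu=l+\frac{d-2}2$. It is classical that it is bounded on $H^{1/2}(\p B)$ and norm continuous in $z\ne0$. Its real part is nonnegative by Lemma \ref{Lre}. The trace $H^1(X\cap B)\to L^2(\p X)$ is compact. We thus obtain a norm continuous family of Fredholm operators of index $0$, and it remains to prove injectivity.

If $\im z>0$, a nonzero element $v$ of the kernel gives a growing solution $e^{-izt}v$, which contradicts Theorem \ref{T1}.

If $z=\omega$ is real, then $\omega-\ell$ has the sign of $\omega$ on the body. We test the equation against $v$ and take the imaginary part. By \eqref{wronsk}, the boundary term and $-\fa((\omega-\ell)v,v)$ have the same sign, so $v=0$ on $\p B$. The outgoing extension of $v$ then vanishes outside $B$. It solves a Schr\"odinger equation with bounded potential on the connected set $X$. Hence $v=0$ by unique continuation.
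\end{proof}

\subsection{Proof of Theorem \ref{T2}}
{\em The wave operator.} Let $F_-\in\CE_0^m$ be regular, let $u_-$ be the corresponding free wave, and let $G=-[\Delta,\chi]u_-$. Then $G$ is a Schwartz function of $t$ with values in $L^2$. Duhamel's formula gives
\[
U(t)jU_0(-t)F_-=jF_-+\int_{-t}^0U(-t')(0,G(t'))\,dt' ,
\]
which converges as $t\to\infty$ by Theorem \ref{T1}.

{\em The inverse wave operator.} Let $F\in\CD$. Let $\psi$ be a Schwartz function with integral $1$ and compactly supported Fourier transform, and put $\psi_k(t)=k\psi(kt)$. We set
\[
F_k(t)=\int_0^\infty\psi_k(t-t')U(t')F\,dt',\qquad\text{so that}\qquad F_k'=\CA F_k+\psi_kF .
\]
The orbit $U(t)F$ is bounded and Lipschitz in $t$. Therefore
\begin{equation}\label{approx}
\limsup_{t\to\infty}\|F_k(t)-U(t)F\|\le C/k .
\end{equation}

Let $\|(u_0,u_1)\|_{\rm loc}^2=\|\nabla u_0\|_Q^2+\|u_1\|_Q^2$. On $Q$ we have $\hat u=j\hat w+\CR(z)G_z$. By Lemma \ref{Lglue} and Proposition \ref{Plap}, the integral of $\|(\hat u,\widehat{\p_tu})(\omega+i\varepsilon)\|_{\rm loc}^2$ over any bounded set of $\omega$ is bounded uniformly in $0<\varepsilon\le1$. We apply Plancherel's formula to the convolution of $\psi_k$ with $1_{t>0}e^{-\varepsilon t}U(t)F$ and let $\varepsilon\to0$. Fatou's lemma gives
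\[
\int_\R\|F_k(t)\|_{\rm loc}^2\,dt<\infty .
\]
Since $F_k'$ is bounded, it follows that $\chi F_k(t)\to0$. If $u_k$ is the first component of $F_k$, we have
\[
\frac d{dt}U_0(-t)jF_k(t)=U_0(-t)\Big((0,[\Delta,\chi]u_k)+\psi_k(t)jF\Big).
\]
The first source term is in $L^2(\R\times Q)$ and the second is integrable. By the dual form of \eqref{smooth}, $U_0(-t)jF_k(t)$ converges.

By \eqref{approx}, $W_+F$ exists and $\chi U(t)F\to0$. The remaining statements follow, because $\chi U_0(t)\to0$ strongly.\qed

\section{The amplification bound}\label{S7}
In this section we express the gain through stationary solutions and estimate it frequency by frequency. We write $\tilde u(\omega)=(2\pi)^{-1/2}\int_\R e^{i\omega t}u(t)dt$.

\subsection{Energy balance}
Let $F_-$, $u_-$ and $G$ be as above.

\begin{lemma}\label{Lbal}
Let $\tilde u(\omega)=j\tilde u_-(\omega)+\CR(\omega)\tilde G(\omega)$ on $X\cap Q$. Then
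\begin{equation}\label{balance}
\|SF_-\|^2-\|F_-\|^2=-2\int_\R\omega\,\fa\big((\omega-\ell)\tilde u(\omega),\tilde u(\omega)\big)d\omega .
\end{equation}
\end{lemma}
\begin{proof}
The function
\[
(u,\p_tu)(t)=jU_0(t)F_-+\int_{-\infty}^tU(t-t')(0,G(t'))\,dt'
\]
is a strong solution on $\R$, equal to $U(t)W_-F_-$ for $t\ge0$. Its energy tends to $\|F_-\|^2$ as $t\to-\infty$, and to $\|SF_-\|^2$ as $t\to\infty$.

Insert a factor $e^{-\varepsilon(t-t')}$ in the integral. By \eqref{laplace}, the Fourier transform of its first component is then $\CR(\omega+i\varepsilon)\tilde G(\omega)$ on $Q$. Since $\tilde G$ has compact support in $\omega$, Proposition \ref{Plap} allows us to let $\varepsilon\to0$ in $L^2(\R;H^1(X\cap Q))$. Thus $u|_Q$ has Fourier transform $\tilde u$. We integrate \eqref{dE} over $\R$ and use Plancherel's formula.
\end{proof}

The regular data whose Fourier transform vanishes near the subspace $\{(0,0,\xi)\}$ are still dense. For such data
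\[
\tilde u_-^\sharp(\omega,\rho,\xi)=2A_-(\omega,\xi)J_m\big(\rho\sqrt{\omega^2-|\xi|^2}\big),\qquad A_-\in C_0^\infty(\{|\xi|<|\omega|\}).
\]
The unitarity of the Hankel transform gives
\begin{equation}\label{incoming}
\|F_-\|^2=\frac4\pi\int_\R|\omega|\,\|A_-(\omega)\|^2d\omega,
\end{equation}
where $\|A_-(\omega)\|$ is the $L^2(d\xi)$ norm.

\subsection{Estimate at fixed frequency}
Let $s_*=mR\max(|\Omega_-|,\Omega_+)$, so that $s_*<m$. We put $\theta_*=\vartheta_m(s_*)$ in case i) of Theorem \ref{T3}, and $\theta_*=\delta_m(s_*)$ in case ii).

\begin{proposition}\label{Pgain}
For all real $\omega$,
\[
-\omega\,\fa\big((\omega-\ell)\tilde u,\tilde u\big)\le\frac2\pi\big(\Gamma(\theta_*)-1\big)|\omega|\,\|A_-(\omega)\|^2 .
\]
\end{proposition}
\begin{proof}
The left hand side is nonpositive unless $\omega\in m[\Omega_-,\Omega_+]$ and $\omega\neq0$. Conjugating the profile $e^{-im\varphi}\tilde u$ replaces $(\omega,\ell)$ by $(-\omega,-\ell)$. We may therefore assume that $0<\omega R\le s_*$.

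{\em Step 1: Green's identity.} By Proposition \ref{Pcoer}, $\tilde u$ is the restriction of $j\tilde u_-+v\in V_D$, where $v=q(\omega)^{-1}\tilde G(\omega)$. We denote this extension again by $\tilde u$. Adding the equations satisfied by $j\tilde u_-$ and by $v$, we find
\[
p_D(\omega)[\tilde u]=\int g\bar f\,d\xi,\qquad f=\tilde u^\sharp(R,\xi),\qquad g=R\,\p_\rho\tilde u_-^\sharp(R,\xi)-\Lambda v^\sharp(R,\xi),
\]
where $\Lambda=\Lambda_m(\kappa R)$. For $|\xi|>\omega$ we have $g\bar f=-\Lambda|f|^2\le0$, by Lemma \ref{Lre}. For $|\xi|<\omega$ we have $0<\kappa R\le s_*$. There we put $H=H_m(\kappa R)$ and $A_+=A_-+v^\sharp(R,\xi)/H$. Then
\begin{equation}\label{fg}
f=A_-\bar H+A_+H,\qquad g=-\bar\Lambda A_-\bar H-\Lambda A_+H .
\end{equation}
Taking imaginary parts and using \eqref{wronsk}, we obtain
\begin{equation}\label{flux}
-\fa\big((\omega-\ell)\tilde u,\tilde u\big)=\im p_D(\omega)[\tilde u]=\frac2\pi\big(\|A_+\|^2-\|A_-\|^2\big).
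\end{equation}

{\em Step 2: the interior.} Let $\mu=0$ in case i), and $\mu=\mu_m(\kappa R)$ in case ii). We claim that
\begin{equation}\label{interior}
\re p_D(\omega)[\tilde u]\ge\int_{|\xi|<\omega}\mu|f|^2d\xi .
\end{equation}
In case i) this follows from \eqref{coer}. In case ii) we extend $\tilde u$ by zero into $O$. Then
\[
\re p_D(\omega)[\tilde u]=\int d\xi\int_0^R\Big(|\p_\rho\tilde u^\sharp|^2+\Big(\frac{m^2}{\rho^2}-\kappa^2\Big)|\tilde u^\sharp|^2\Big)\rho\,d\rho .
\]
The inner integral is a nonnegative form, since $\kappa^2R^2<m^2$. For $|\xi|<\omega$, its minimum with boundary value $f$ is therefore attained at the solution $fJ_m(\kappa\rho)/J_m(\kappa R)$. This minimum equals $\mu|f|^2$, which proves the claim.

{\em Step 3: the exterior.} For $|\xi|<\omega$ write $\Lambda+\mu=|\Lambda+\mu|e^{-i\theta}$. By Lemmas \ref{Ltheta} and \ref{Ldelta} we have $0<\theta\le\theta_*$. By \eqref{wronsk} we have $|\Lambda+\mu||H|^2\sin\theta=2/\pi$. Let $P=|A_+|+|A_-|$ and $M=|A_+|-|A_-|$. From \eqref{fg} we get
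\begin{align*}
\re(g\bar f)-\mu|f|^2&\le\frac2\pi\,\frac{2|A_+||A_-|-(|A_+|^2+|A_-|^2)\cos\theta}{\sin\theta}\\
&=\frac1\pi\Big(P^2\tan\frac\theta2-M^2\cot\frac\theta2\Big).
\end{align*}
The last expression increases with $\theta$, so we may replace $\theta$ by $\theta_*$. Integrating in $\xi$ and using \eqref{interior}, we obtain $\|M\|\le\tan(\theta_*/2)\|P\|$. Hence
\[
\|A_+\|-\|A_-\|\le\tan(\theta_*/2)\big(\|A_+\|+\|A_-\|\big).
\]
This means $\|A_+\|^2\le\Gamma(\theta_*)\|A_-\|^2$, and we conclude with \eqref{flux}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
By \eqref{balance}, \eqref{incoming} and Proposition \ref{Pgain} we have $\|S^m\|^2\le\Gamma(\theta_*)$. Since $S$ does not depend on $R$, we may let $R\downarrow R_0$, so that $s_*\to mv_0$. The uniform bounds follow from Lemmas \ref{Ltheta} and \ref{Ldelta}, because $\Gamma(\pi/3)=7+4\sqrt3$ and $\Gamma(\pi/6)=3$.
\end{proof}

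\section{Rotating balls}\label{S8}
In this section we prove Theorem \ref{T4}. The body lies in the unit ball, the coefficients are radial and $\Omega>0$ is constant. With $r=|x|$ and $\nu=m+\frac{d-2}2$, we look for solutions
\[
u=e^{-izt}r^{-(d-2)/2}g(r)\,(\rho/r)^me^{im\varphi}.
\]
For $r>1$, $g$ solves Bessel's equation of order $\nu$ in the variable $zr$. The body determines the ratio $\zeta(z)=g'(1+)/g(1)$. We use two examples.
\begin{itemize}
\item[--] {\em Impedance ball.} $O$ is the unit ball, $\alpha=\beta=0$, and $\sigma>0$ is constant. Then
\[
\zeta=\tfrac{d-2}2+i\sigma(m\Omega-z).
\]
\item[--] {\em Thin shell.} $O=\emptyset$, $\beta=\beta_0$ in the ball, and $\alpha=(\sigma/h)1_{\{1-h<r<1\}}$. Let $k(z)^2=z^2+\beta_0(z-m\Omega)^2$. For $r<1-h$, $g$ is the regular solution $k^{-\nu}J_\nu(kr)$, which is entire in $z$. The radial equation shows that, as $h\to0$, the pair $(g(1),g'(1))$ converges locally uniformly in $z$, and $g'$ acquires the jump $i\sigma(m\Omega-z)g(1)$. Away from the zeros of $k^{-\nu}J_\nu(k)$ we thus have
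\begin{equation}\label{shell}
\zeta\to\mu_\nu(k(z))+i\sigma(m\Omega-z).
\end{equation}
\end{itemize}

\subsection{Optimality of the constants}
Let $\Omega<1$, $\beta_0=0$ and $z=\omega\in(0,m\Omega)$. For $r>1$ we write $g=A_-\overline{H_\nu(\omega r)}+A_+H_\nu(\omega r)$. Then
\[
\Big|\frac{A_+}{A_-}\Big|=\Big|\frac{\overline{\Lambda_\nu(\omega)}+\zeta}{\Lambda_\nu(\omega)+\zeta}\Big| .
\]
Consider regular data in this spherical harmonic. Green's formula on a ball and the Hankel transform of order $\nu$ give \eqref{flux} and \eqref{incoming} for these amplitudes, up to a common normalization. By \eqref{balance}, $S$ multiplies the energy density at frequency $\omega$ by $|A_+/A_-|^2$. Taking data with narrow spectrum, we find $\|S^m\|\ge|A_+/A_-|$.

In both examples $\zeta$, or its limit, is $\zeta_0+i\tau$, where $\zeta_0$ is real and $\tau=\sigma(m\Omega-\omega)$ is an arbitrary positive number. Write $\Lambda_\nu(\omega)+\zeta_0=\lambda e^{-i\theta}$ with $\lambda>0$, and choose $\tau=\lambda$. Then
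\[
\Big|\frac{A_+}{A_-}\Big|^2=\frac{\lambda^2+\tau^2+2\lambda\tau\sin\theta}{\lambda^2+\tau^2-2\lambda\tau\sin\theta}=\Gamma(\theta).
\]
For the shell $\theta=\delta_\nu(\omega)$, and for the impedance ball $\theta=-\arg\big(\Lambda_\nu(\omega)+\frac{d-2}2\big)$.

If $d=2$, we take $\Omega=v_0$ and let $\omega\uparrow mv_0$. This gives the two bounds of Theorem \ref{T3}. For any $d$, we take $\Omega=1-\frac1{2m}$ and $\omega=m-1$, and let $m\to\infty$. By \eqref{airy}, $\theta$ tends to $\pi/6$ for the shell and to $\pi/3$ for the impedance ball. This proves Theorem \ref{T4} i).

\subsection{Growing modes above the threshold}
Let $\max(1,\beta_0)\Omega^2>1$. A solution with $\im z>0$ has finite energy if $g$ is a multiple of $H_\nu(zr)$ for $r>1$, that is if $\zeta+\Lambda_\nu(z)=0$. In the limit \eqref{shell} this equation reads $\Sigma(z)=\sigma$, where
\[
\Sigma(z):=i\,\frac{\mu_\nu(k(z))+\Lambda_\nu(z)}{m\Omega-z}.
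\]
The function $\Sigma$ is meromorphic in $\{\re z>0\}$. For $\omega\in(0,m\Omega)$ not a pole, we have $\re\Sigma(\omega)>0$ by \eqref{wronsk}, and
\[
\im\Sigma(\omega)=\frac{\mu_\nu(k(\omega))+\re\Lambda_\nu(\omega)}{m\Omega-\omega}.
\]

The function $c\mapsto k(mc)/m=(c^2+\beta_0(c-\Omega)^2)^{1/2}$ exceeds $1$ at one endpoint of $[0,\Omega]$. It therefore maps some compact subinterval of $(0,\Omega)$ monotonically onto an interval $[k_1,k_2]$, with $1<k_1<k_2$ independent of $m$. For large $m$, the coefficient $1-(\nu^2-\frac14)s^{-2}$ in the equation for $s^{1/2}J_\nu(s)$ is bounded below on $[mk_1,mk_2]$ by a positive constant. By Sturm's theorem this interval contains two consecutive zeros of $J_\nu$. Between them $\mu_\nu$ runs from $+\infty$ to $-\infty$.

Hence there is an interval $[\omega_1,\omega_2]\subset(0,m\Omega)$, free of poles, such that $\im\Sigma$ has opposite signs at its endpoints. For small $\varepsilon>0$ the same holds on $[\omega_1,\omega_2]+i\varepsilon$, and $\re\Sigma>0$ there. We thus find $z_0$ with $\im z_0=\varepsilon$ and $\sigma:=\Sigma(z_0)>0$.

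We fix this $\sigma$. Since $\Sigma$ is not constant, \eqref{shell} and Hurwitz's theorem show that, for small $h$, the function $\zeta+\Lambda_\nu$ has a zero near $z_0$. The corresponding solution decays exponentially in $r$ and grows exponentially in $t$. This proves Theorem \ref{T4} ii).\qed

\end{document}
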